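\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Schur}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\mathrm{dom}}
\DeclareMathOperator{\Soc}{Socle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}

\title[Socle degrees via an Euler identity]{Socle degrees for thickenings of maximal minors and sub-maximal Pfaffians via an Euler identity}
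\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J\subseteq S$ be the ideal of maximal minors of a non-square generic matrix, or the ideal of sub-maximal Pfaffians of a skew-symmetric matrix of odd size. Starting from the characters computed by Raicu--Weyman--Witt, Li and Perlman determined the $S$-module structures of $H^j_J(S)$ and $\Ext^j_S(S/J^t,S)$, and hence the socle degrees of $H^j_\frakm(S/J^t)$. We give a short proof of their theorems from the same starting point. The desingularizations and cohomology calculations are replaced by one identity for highest weight vectors, which generalizes Euler's formula for homogeneous polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a homogeneous ideal in a polynomial ring $S$ with homogeneous maximal ideal $\frakm$. The degrees occurring in $H^j_\frakm(S/J^t)$ need not be bounded below, but the socle of this module, that is, the submodule killed by $\frakm$, is finite-dimensional. Zhang \cite{Zhang} asked how its degrees vary with $t$.

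\begin{question}\label{zhang}
Given $J$ and $j$, is there a constant $c$ such that, for every $t>0$, the socle of $H^j_\frakm(S/J^t)$ vanishes in all degrees $\leq ct$?
\end{question}

Li and Perlman \cite{LP} answered this question for two families:
\begin{enumerate}
\item $S=\Sym(\CC^m\otimes\CC^n)$ with $m>n$, and $J=I$ is generated by the $n\times n$ minors. The group $\GL=\GL_m(\CC)\times\GL_n(\CC)$ acts.
\item $S=\Sym(\bigwedge^2\CC^m)$ with $m=2n+1$, and $J=\Pf$ is generated by the $2n\times 2n$ Pfaffians. The group $\GL=\GL_m(\CC)$ acts.
\end{enumerate}
The purpose of this note is to give a simpler proof of their results. The first of these describes the generators of all the nonzero modules $\Ext^j_S(S/J^t,S)$.

\begin{theorem}[Li--Perlman]\label{main}
Let $1\leq s\leq n$.
\begin{enumerate}
\item For $t\geq s$, the module $\Ext^{s(m-n)+1}_S(S/I^t,S)$ is generated by one irreducible representation, which lies in degree $-s(t+m-s)$. It is cyclic exactly when $s=t=n$.
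\item For $t\geq 2s-1$, the module $\Ext^{2s+1}_S(S/\Pf^t,S)$ is generated by one irreducible representation, which lies in degree $-s(t+2(n-s+1))$. It is cyclic exactly when $t=2s-1$.
\end{enumerate}
\end{theorem}

Local duality then settles Question \ref{zhang} for both families, with $c=-\dim S$.

\begin{corollary}[Li--Perlman]\label{socle}
For $s$ and $t$ as in the corresponding part of Theorem \ref{main}:
\begin{enumerate}
\item $\Soc\big(H^{mn-s(m-n)-1}_\frakm(S/I^t)\big)$ is concentrated in degree $s(t+m-s)-mn$.
\item $\Soc\big(H^{2n^2+n-2s-1}_\frakm(S/\Pf^t)\big)$ is concentrated in degree $s(t+2(n-s+1))-(2n^2+n)$.
\end{enumerate}
\end{corollary}

Behind these statements is a structure theorem for $H^j_J(S)$. By Raicu--Weyman--Witt \cite{RWW}, this module is a sum of distinct irreducible representations $H^j_J(S)_\lambda$, indexed by certain dominant weights $\lambda$. We compare weights entry by entry.

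\begin{theorem}[Li--Perlman; see Theorems \ref{structureD} and \ref{structureB}]\label{structure}
Let $J=I$ or $J=\Pf$, and let $\lambda,\mu$ be weights occurring in $H^j_J(S)$. Then
\[
H^j_J(S)_\mu\subseteq S\cdot H^j_J(S)_\lambda\quad\iff\quad\lambda\leq\mu .
\]
\end{theorem}

The analogue of Theorem \ref{structure} for $S$ itself is due to De Concini--Eisenbud--Procesi \cite{DEP} for generic matrices and to Abeasis--Del Fra \cite{ADF} for skew-symmetric matrices. The proof in \cite{LP}, which is the only earlier one we know, begins with those theorems. It passes to square (or even-sized) matrices by localizing and taking $\D$-module composition factors. It then places these modules in a family over a Grassmannian, identifies their higher direct images with local cohomology, and uses Bott's theorem to show that the multiplication maps remain surjective. For other work on these thickenings, see \cite{Li,Perlman,Raicu18,Simper}.

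Our proof uses none of these steps. Its model is Euler's formula $d\cdot f=\sum_i x_i\,\partial_if$, which shows that an element of degree $d\neq 0$ is generated by elements of degree $d-1$. The argument and the paper are organized as follows.
\begin{enumerate}
\item In Section \ref{prelim} we prove a version of Euler's formula that lowers a chosen entry $\mu_k$ of a highest weight of $\GL_N$. The degree $d$ is replaced by the integer $\mu_k+N-k$.
\item In Sections \ref{secD} and \ref{secB} we check that this integer is nonzero at each step of a chain from $\mu$ down to $\lambda$. This proves Theorem \ref{structure}. As in \cite{LP}, the statement is obtained also for square and even-sized matrices. It includes the two theorems on $S$ just mentioned.
\item In Sections \ref{extD} and \ref{extB} we note that each Ext module has a least weight, which gives Theorem \ref{main} and Corollary \ref{socle}. This last deduction is the one in \cite{LP}.
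\end{enumerate}
Apart from standard facts, we quote only the characters of the modules involved and the injectivity of $\Ext^j_S(S/J^t,S)\to H^j_J(S)$. These are also the starting data of \cite{LP}, and they are stated in full below.

The ingredients of step (1) are classical. The integers $\mu_k+N-k$ are the roots of the characteristic identity of Bracken and Green \cite{BG,Green}, and Lemma \ref{hw} is one coordinate of the corresponding eigenvector equation; see \cite[Section 2.4]{Molev}. The factorization \eqref{polar} is the one underlying the Capelli identities \cite{HU}. Explicit scalars governing the passage between neighboring isotypic components are also a familiar tool in harmonic analysis; see for instance \cite{BOO,Upmeier}. Our contribution is to apply these ideas directly to local cohomology.

\section{Preliminaries}\label{prelim}

\subsection{Representation theory}
Let $V=\CC^N$, with basis $e_1,\dots,e_N$ and dual basis $e_1^*,\dots,e_N^*$. The irreducible representation of $\GL_N=\GL(V)$ with highest weight $\mu\in\ZZ^N_{\dom}=\{\mu_1\geq\dots\geq\mu_N\}$ is denoted $\Schur_\mu V$. It is one-dimensional exactly when all entries of $\mu$ are equal. We put $|\mu|=\sum_i\mu_i$, write $a^r$ for $r$ consecutive entries equal to $a$, and let $\eps_k$ be the $k$-th unit vector of $\ZZ^N$. Pieri's rule \cite[Corollary 2.3.5]{Weyman} gives
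\begin{equation}\label{pieri}
V\otimes\Schur_\mu V=\bigoplus_k\Schur_{\mu+\eps_k}V,\qquad V^*\otimes\Schur_\mu V=\bigoplus_k\Schur_{\mu-\eps_k}V,
\end{equation}
where terms with a non-dominant weight are omitted. The matrix units $E_{ac}\in\mathfrak{gl}_N$ act by $E_{ac}e_b=\delta_{bc}e_a$ and $E_{ac}e_b^*=-\delta_{ab}e_c^*$.

\begin{lemma}\label{hw}
Let $w=\sum_b e_b^*\otimes v_b$ be a highest weight vector of weight $\mu-\eps_k$ in $V^*\otimes\Schur_\mu V$. Then $v_k\neq0$, and
\[
\sum_{b=1}^N E_{kb}\,v_b=(\mu_k+N-k)\,v_k .
\]
\end{lemma}

\begin{proof}
The vector $v_b$ has weight $\mu-\eps_k+\eps_b$. For $a<c$, the coefficient of $e_b^*$ in the equation $E_{ac}w=0$ reads
\begin{equation}\label{raise}
E_{ac}\,v_b=\delta_{bc}\,v_a .
\end{equation}
If $b$ is the least index with $v_b\neq0$, then \eqref{raise} shows that $v_b$ is a highest weight vector of $\Schur_\mu V$. So it has weight $\mu$, and $b=k$. In the sum, the terms with $b<k$ therefore vanish and the term with $b=k$ is $\mu_kv_k$. Each of the $N-k$ remaining terms equals $v_k$ by \eqref{raise}.
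\end{proof}

\subsection{Equivariant $\D$-modules and an Euler identity}
We treat two cases together.
\begin{itemize}
\item \emph{Generic:} $S=\Sym(\CC^m\otimes V)$ with $N=n\leq m$. The variables are $x_{ai}=f_i\otimes e_a$, where $f_1,\dots,f_m$ is a basis of $\CC^m$, and $\partial_{ai}=\partial/\partial x_{ai}$.
\item \emph{Skew-symmetric:} $S=\Sym(\bigwedge^2V)$ with $N=m$ of either parity. We put $x_{ai}=e_a\wedge e_i$ and $\partial_{ai}=\partial/\partial x_{ai}$ for $a\neq i$, and $\partial_{aa}=0$. Thus $x_{ia}=-x_{ai}$ and $\partial_{ia}=-\partial_{ai}$.
\end{itemize}
Evaluating on the variables shows that in both cases $\mathfrak{gl}_N$ acts on $S$ by the derivations
\begin{equation}\label{polar}
E_{ab}=\sum_{i=1}^m x_{ai}\,\partial_{bi}.
\end{equation}

Let $\D$ be the Weyl algebra of $S$. By an \emph{equivariant $\D$-module} we mean a left $\D$-module $M$ with a rational $\GL_N$-action, such that $\D\otimes M\to M$ is equivariant and the induced action of $\mathfrak{gl}_N$ on $M$ is given by \eqref{polar}. Standard examples are $S$ and its local cohomology modules with support in a $\GL_N$-stable ideal; see \cite[Sections 1 and 2.1]{LW}.

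We write $M_\mu$ for the sum of all copies of $\Schur_\mu V$ in $M$, with $M_\mu=0$ if $\mu$ is not dominant. The action of scalar matrices shows that $M_\mu$ lies in degree $|\mu|$ in the generic case, and in degree $|\mu|/2$ in the skew-symmetric case. The space of linear forms is denoted $S_1$.

\begin{proposition}\label{euler}
Let $M$ be an equivariant $\D$-module and let $\mu$ be a dominant weight.
\begin{enumerate}
\item We have $S\cdot M_\mu\subseteq\bigoplus_{\nu\geq\mu}M_\nu$.
\item If $\mu-\eps_k$ is dominant and $\mu_k\neq k-N$, then $M_\mu\subseteq S_1\cdot M'$, where
\[
M'=\begin{cases}
M_{\mu-\eps_k}&\text{in the generic case,}\\
\bigoplus_{l=1}^N M_{\mu-\eps_k-\eps_l}&\text{in the skew-symmetric case.}
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{pieri}, since $S_1$ is a sum of copies of $V$ or a summand of $V\otimes V$.

For (2), let $L\subseteq M_\mu$ be a copy of $\Schur_\mu V$. By \eqref{pieri}, $V^*\otimes L$ contains a copy $K$ of $\Schur_{\mu-\eps_k}V$. Let $w=\sum_b e_b^*\otimes v_b$ be a highest weight vector of $K$, and put $u_i=\sum_b\partial_{bi}v_b$. Lemma \ref{hw} and \eqref{polar} give the Euler identity
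\begin{equation}\label{eulerid}
(\mu_k+N-k)\,v_k=\sum_{i=1}^m x_{ki}\,u_i .
\end{equation}

Each $u_i$ lies in $M'$. Indeed, in the generic case $u_i$ is the image of $w\in K$ under the $\GL_N$-equivariant map
\[
V^*\otimes L\to M,\qquad e_b^*\otimes v\mapsto\partial_{bi}v .
\]
In the skew-symmetric case it is the image of $e_i^*\otimes w\in V^*\otimes K$ under the $\GL_N$-equivariant map
\[
V^*\otimes V^*\otimes L\to M,\qquad e_j^*\otimes e_b^*\otimes v\mapsto\partial_{bj}v ,
\]
and the highest weights of $V^*\otimes K$ have the form $\mu-\eps_k-\eps_l$ by \eqref{pieri}.

Since $\mu_k+N-k\neq0$, equation \eqref{eulerid} puts the nonzero vector $v_k\in L$ in the $\GL_N$-stable space $S_1\cdot M'$. As $L$ is irreducible, $L\subseteq S_1\cdot M'$.
\end{proof}

\subsection{Graded local duality}\label{duality}
Let $d=\dim S$ and $A=\Ext^j_S(S/J^t,S)$. By \cite[Theorem 3.6.19]{BH}, the module $H^{d-j}_\frakm(S/J^t)$ is the graded dual of $A(-d)$. Its socle is therefore the graded dual of $(A/\frakm A)(-d)$. In particular, if $A$ is generated in a single degree $g$, then the socle is concentrated in degree $-g-d$. Thus Corollary \ref{socle} follows from Theorem \ref{main}, with $d=mn$ for minors and $d=2n^2+n$ for Pfaffians.

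\section{Generic matrices}

Throughout this section $S=\Sym(\CC^m\otimes\CC^n)$ with $m\geq n$, so that $N=n$.

\subsection{Equivariant $\D$-modules on generic matrices}
For $0\leq p\leq n$, let
\[
W^p=\{\lambda\in\ZZ^n_{\dom}:\lambda_p\geq p-n,\ \lambda_{p+1}\leq p-m\}.
\]
Here and later, conditions on nonexistent entries are ignored. For $\lambda\in W^p$, let
\[
\lambda(p)=(\lambda_1,\dots,\lambda_p,(p-n)^{m-n},\lambda_{p+1}+m-n,\dots,\lambda_n+m-n).
\]
We denote by $D_p$ the simple $\GL$-equivariant $\D$-module whose support is the variety of matrices of rank $\leq p$. By \cite[Section 5]{Raicu16},
\begin{equation}\label{charD}
D_p=\bigoplus_{\lambda\in W^p}D_{p,\lambda},\qquad D_{p,\lambda}\cong\Schur_{\lambda(p)}\CC^m\otimes\Schur_\lambda\CC^n .
\end{equation}
We have $D_n=S$. When $m>n$, the nonzero modules $H^j_I(S)$ are $H_I^{(m-n)(n-p)+1}(S)=D_p$ for $0\leq p<n$.

We will use only that $D_p$ is an equivariant $\D$-module satisfying \eqref{charD}. For the local cohomology modules, this decomposition is \cite[Theorem 4.5]{RWW}.

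\subsection{The $S$-module structure of $D_p$}\label{secD}

\begin{theorem}\label{structureD}
Let $0\leq p\leq n$ and $\lambda,\mu\in W^p$. Then $D_{p,\mu}\subseteq S\cdot D_{p,\lambda}$ if and only if $\lambda\leq\mu$.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{euler}(1). For sufficiency we induct on $|\mu|-|\lambda|$, and may assume that $\lambda\leq\mu$ and $\lambda\neq\mu$. Let $k$ be the largest index with $\mu_k>\lambda_k$. The weight $\nu=\mu-\eps_k$ is dominant, because either $k=n$ or $\mu_k>\lambda_k\geq\lambda_{k+1}=\mu_{k+1}$. Since $\lambda\leq\nu\leq\mu$, it belongs to $W^p$. Moreover,
\[
\mu_k>\lambda_p\geq p-n\geq k-n\quad\text{if }k\leq p,\qquad\qquad
\mu_k\leq\mu_{p+1}\leq p-m<k-n\quad\text{if }k>p .
\]
So $\mu_k\neq k-n$. Proposition \ref{euler}(2) and induction give $D_{p,\mu}\subseteq S_1\cdot D_{p,\nu}\subseteq S\cdot D_{p,\lambda}$.
\end{proof}

The summands in \eqref{charD} are irreducible and pairwise non-isomorphic. Hence the $\GL$-stable $S$-submodules of $D_p$ are exactly the sums of the $D_{p,\lambda}$ over upward closed subsets of $W^p$. If such a submodule is bounded below in degree, then each of its weights lies above a minimal one, and the components of minimal weight generate it.

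\subsection{Degrees of generators and socles}\label{extD}
Assume that $m>n$. By \cite[Theorem 4.3, Corollary 4.4 and the proof of Theorem 4.5]{RWW}, the natural maps $\Ext^j_S(S/I^t,S)\to H^j_I(S)$ are injective. For $1\leq s\leq n$ and $p=n-s$, they identify
\begin{equation}\label{extcharD}
\Ext^{s(m-n)+1}_S(S/I^t,S)=\bigoplus_{\mu\in W^p,\ \mu_n\geq n-m-t}D_{p,\mu}
\end{equation}
as an $S$-submodule of $D_p$.\footnote{In \cite{RWW} this formula is stated for $t\geq n$, but the proof does not use that restriction. For every $t>0$ it is also a special case of \cite[Main Theorem and Theorem 2.5]{Raicu18}: the factor $I^r/I^{r+1}$, for $0\leq r<t$, contributes the weights with $\mu_n=n-m-r-1$.}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Every $\mu\in W^p$ has $\mu_n\leq n-m-s$, so \eqref{extcharD} vanishes for $t<s$. For $t\geq s$, the weights in \eqref{extcharD} have the least element
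\[
\lambda=\big((-s)^{n-s},(n-m-t)^s\big),\qquad\text{for which}\qquad\lambda(p)=\big((-s)^{m-s},(-t)^s\big).
\]
By Theorem \ref{structureD}, the module is generated by $D_{p,\lambda}$, which lies in degree $|\lambda|=-s(t+m-s)$. It is cyclic exactly when $\dim D_{p,\lambda}=1$, that is, when $\lambda$ and $\lambda(p)$ are both constant. Since $n-m-t<-s$ and $s<m$, this means $s=n$ and $t=s$.
\end{proof}

\begin{example}
Let $m=4$, $n=2$ and $s=1$. The weights of $\Ext^3_S(S/I^t,S)$ satisfy $\mu_1\geq-1$ and $-3\geq\mu_2\geq-t-2$. The scalar in \eqref{eulerid} is $\mu_1+1$ for $k=1$, and $\mu_2$ for $k=2$. The first vanishes only on the boundary $\mu_1=-1$, and the second never vanishes. So every weight is reached from $(-1,-t-2)$, and the generators have degree $-t-3$.
\end{example}

\section{Skew-symmetric matrices}

Now let $S=\Sym(\bigwedge^2\CC^m)$ and $n=\lfloor m/2\rfloor$, so that $N=m$.

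\subsection{Equivariant $\D$-modules on skew-symmetric matrices}
For $0\leq p\leq n$, let $U^p$ be the set of $\lambda\in\ZZ^m_{\dom}$ satisfying the following conditions.
\begin{itemize}
\item For $m=2n$: $\lambda_{2p}\geq2p-m$, $\lambda_{2p+1}\leq 2p+1-m$, and $\lambda_{2i-1}=\lambda_{2i}$ for $1\leq i\leq n$.
\item For $m=2n+1$: $\lambda_{2p+1}=2p+1-m$, $\lambda_{2i-1}=\lambda_{2i}$ for $1\leq i\leq p$, and $\lambda_{2i}=\lambda_{2i+1}$ for $p<i\leq n$.
\end{itemize}
Thus the positions are grouped into adjacent \emph{pairs} carrying equal entries, except that for odd $m$ position $2p+1$ is unpaired and carries a fixed entry. For either parity, every $\lambda\in U^p$ satisfies
\begin{equation}\label{bounds}
\lambda_{2p}\geq2p-m,\qquad\lambda_{2p+1}\leq2p+1-m .
\end{equation}
We denote by $B_p$ the simple $\GL$-equivariant $\D$-module whose support is the variety of matrices of rank $\leq2p$. By \cite[Section 6]{Raicu16},
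\begin{equation}\label{charB}
B_p=\bigoplus_{\lambda\in U^p}B_{p,\lambda},\qquad B_{p,\lambda}\cong\Schur_\lambda\CC^m .
\end{equation}
We have $B_n=S$. When $m$ is odd, the nonzero modules $H^j_{\Pf}(S)$ are $H_{\Pf}^{2(n-p)+1}(S)=B_p$ for $0\leq p<n$. Again we use only equivariance and the decomposition \eqref{charB}, which for local cohomology is proved in \cite[Section 5]{RWW}.

\subsection{The $S$-module structure of $B_p$}\label{secB}

\begin{theorem}\label{structureB}
Let $0\leq p\leq n$ and $\lambda,\mu\in U^p$. Then $B_{p,\mu}\subseteq S\cdot B_{p,\lambda}$ if and only if $\lambda\leq\mu$.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{euler}(1). For sufficiency we induct on $|\mu|-|\lambda|$, assuming that $\lambda\leq\mu$ and $\lambda\neq\mu$. Let $k$ be the largest index with $\mu_k>\lambda_k$. As in Theorem \ref{structureD}, the weight $\mu-\eps_k$ is dominant. By the maximality of $k$, the positions $k-1,k$ form a pair; in particular $k\neq2p+1$. The weight $\nu=\mu-\eps_{k-1}-\eps_k$ is dominant and satisfies $\lambda\leq\nu\leq\mu$, so it belongs to $U^p$. By \eqref{bounds},
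\[
\mu_k>\lambda_{2p}\geq2p-m\geq k-m\quad\text{if }k\leq2p,\qquad\quad
\mu_k\leq2p+1-m<k-m\quad\text{if }k>2p+1 .
\]
So $\mu_k\neq k-m$, and Proposition \ref{euler}(2) applies. The weight $\mu-\eps_k-\eps_l$ has equal entries in positions $k-1$ and $k$ only when $l=k-1$, so $M'=B_{p,\nu}$. By induction, $B_{p,\mu}\subseteq S_1\cdot B_{p,\nu}\subseteq S\cdot B_{p,\lambda}$.
\end{proof}

The description of $\GL$-stable submodules given after Theorem \ref{structureD} holds for $B_p$ as well, for the same reason. Theorems \ref{structureD} and \ref{structureB} together prove Theorem \ref{structure}.

\subsection{Degrees of generators and socles}\label{extB}
Assume that $m=2n+1$. By \cite[Section 5, especially Theorem 5.3]{RWW}, the natural maps $\Ext^j_S(S/\Pf^t,S)\to H^j_{\Pf}(S)$ are injective. For $1\leq s\leq n$ and $p=n-s$, they identify
\begin{equation}\label{extcharB}
\Ext^{2s+1}_S(S/\Pf^t,S)=\bigoplus_{\mu\in U^p,\ \mu_m\geq-t-1}B_{p,\mu}
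\end{equation}
as an $S$-submodule of $B_p$.\footnote{For every $t>0$ this is also a special case of \cite[Theorems F, G and 3.3]{Perlman}: the factor $\Pf^r/\Pf^{r+1}$, for $0\leq r<t$, contributes the weights with $\mu_m=-r-2$.}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Every $\mu\in U^p$ has $\mu_m\leq\mu_{2p+1}=-2s$, so \eqref{extcharB} vanishes for $t<2s-1$. For $t\geq2s-1$, the weights in \eqref{extcharB} have the least element
\[
\lambda=\big((-2s)^{2(n-s)+1},(-t-1)^{2s}\big).
\]
By Theorem \ref{structureB}, the module is generated by $B_{p,\lambda}$, which lies in degree $|\lambda|/2=-s(t+2(n-s+1))$. It is cyclic exactly when $\lambda$ is constant, that is, when $t=2s-1$.
\end{proof}

\end{document}
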